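\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}{Definition}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CON}{Conjecture}
\newtheorem{COR}{Corollary}[section]

\begin{document}

\title{Degree-constrained edge-colorings determined by\\ fractional colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a loopless multigraph with maximum degree $\Delta$. The Goldberg--Seymour theorem, proved by Chen, Jing and Zang, says that for $k\ge\Delta+1$ the edges of $G$ can be partitioned into $k$ matchings as soon as this can be done fractionally. We extend the theorem to every $k$ and to arbitrary degree bounds $g\le f$: the edges of $G$ can be partitioned into $k$ $(g,f)$-factors as soon as this can be done fractionally, provided that at no vertex $v$ is $d(v)/k$ an odd integer equal to $g(v)$ or $f(v)$. For no $k\ge3$ and no odd integer can this proviso be dropped. As consequences, we prove Gupta's co-density conjecture and the defective Goldberg--Seymour conjecture of Aboulker, Aubian and Huang, and we extend the Hilton--de Werra theorem on equitable edge-colorings to multigraphs. We also give two conditions under which the ordinary chromatic index equals the rounded-up fractional chromatic index even when it is at most $\Delta+1$. The proof reduces the general theorem to the Goldberg--Seymour theorem by splitting off edges and by a recoloring that preserves parities.
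\end{abstract}

\section{Introduction}

All graphs here are finite and loopless, and parallel edges are allowed. Let $G=(V,E)$ be a graph with maximum degree $\Delta$ and minimum degree $\delta$. For $U\subseteq V$, let $e(U)$ be the number of edges inside $U$ and let $\partial(U)$ be the set of edges leaving $U$. For a function $h$ on $V$, write $h(U)=\sum_{v\in U}h(v)$. A \emph{$k$-edge-coloring} gives each edge one of $k$ colors, and it is \emph{proper} if every color class is a matching. The \emph{chromatic index} $\chi'$ is the least number of colors in a proper coloring. Computing it is NP-hard~\cite{Holyer}.

The \emph{fractional chromatic index} $\chi^*$ is the least total weight of a nonnegative weighting of the matchings that covers each edge with weight exactly one. By the matching polytope theorem~\cite{Edmonds},
\[
\lceil\chi^*\rceil=\max\{\Delta,\Gamma\},\qquad\text{where}\quad
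\Gamma=\max_{U\subseteq V,\ |U|\ge2}\left\lceil\frac{e(U)}{\lfloor|U|/2\rfloor}\right\rceil .
\]
The graph $G$ is \emph{elementary} if $\chi'=\lceil\chi^*\rceil$. Goldberg~\cite{Goldberg73} and Seymour~\cite{Seymour} conjectured that $\chi'\ge\Delta+2$ forces $G$ to be elementary. Chen, Gao, Kim, Postle and Shan~\cite{CGKPS} proved that $\chi'\ge\Delta+\sqrt[3]{\Delta/2}$ does. The conjecture has since been settled; see also~\cite{Jing} for an algorithmic proof.

\begin{THM}[Chen, Jing and Zang~\cite{CJZ}]\label{THM:GS}
Every graph satisfies $\chi'\le\max\{\Delta+1,\Gamma\}$.
\end{THM}

The Petersen graph shows that $\Delta+1$ cannot be replaced by $\Delta$. We show that Theorem~\ref{THM:GS} is nevertheless one case of a statement that holds for every number of colors.

Let $g,f$ be integer-valued functions on $V$ with $0\le g\le f$. A \emph{$(g,f)$-factor} is a set $F\subseteq E$ with $g(v)\le d_F(v)\le f(v)$ for every $v\in V$. A \emph{$(g,f)$-coloring} is an edge-coloring in which every color class is a $(g,f)$-factor. A \emph{fractional $(g,f)$-coloring of weight $k$} is a nonnegative weighting of the $(g,f)$-factors, of total weight $k$, that covers each edge with weight exactly one. Proper colorings are the case $g\equiv0$, $f\equiv1$. Three other cases have been studied extensively.

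\begin{itemize}
\item \textbf{$f$-colorings}~\cite{HK}. Here $g\equiv0$ and $f\ge1$. The least number of colors is denoted by $\chi'(G,f)$. It is at least
$\Gamma(G,f)=\max_{|U|\ge2}\lceil e(U)/\lfloor f(U)/2\rfloor\rceil$.

\item \textbf{Edge covers}~\cite{Gupta}. Here $g\equiv1$ and there is no upper bound. The largest number of colors is the \emph{cover index} $\xi(G)$. It is at most $\delta$ and at most the \emph{co-density} $\Phi$, the minimum of $2(e(U)+|\partial(U)|)/(|U|+1)$ over odd sets $U$ with $|U|\ge3$.

\item \textbf{Equitable colorings.} Here $g=\lfloor d/k\rfloor$ and $f=\lceil d/k\rceil$. Hilton and de Werra~\cite{HdW} proved that a simple graph has an equitable $k$-edge-coloring if $k$ divides no degree. Hasanvand~\cite{Hasanvand} treated highly edge-connected multigraphs.
\end{itemize}

The following counterparts of Theorem~\ref{THM:GS} have been proposed.

\begin{CON}[Nakano, Nishizeki and Saito~\cite{NNS}]\label{CON:NNS}
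$\chi'(G,f)\le\max\{\Gamma(G,f),\ \max_v\lceil d(v)/f(v)\rceil+1\}$.
\end{CON}

\begin{CON}[Aboulker, Aubian and Huang~\cite{AAH}]\label{CON:AAH}
If $f\equiv c$, then $\chi'(G,f)\le\max\{\Gamma(G,f),\lceil(\Delta+1)/c\rceil\}$.
\end{CON}

\begin{CON}[Gupta~\cite{Gupta}]\label{CON:Gupta}
$\xi(G)\ge\min\{\delta-1,\lfloor\Phi\rfloor\}$.
\end{CON}

For earlier work on $f$-colorings see Wdowinski~\cite{Wdowinski} and Hao~\cite{Hao}; we claim no priority for Conjecture~\ref{CON:NNS} itself. Conjecture~\ref{CON:AAH} has a sharper degree term. Chen and Fiujlaali~\cite{CF} recently verified it for graphs of sufficiently large odd girth. Conjecture~\ref{CON:Gupta} was proved by Gupta for simple graphs and by Cao, Chen, Ding, Jing and Zang~\cite{CCDJZ} when $\Phi$ is not an integer. Chen and Shan~\cite{CS} proved it when the multiplicity is at most $2$ or the bound is at most $6$.

Fix an integer $k\ge1$. A $(g,f)$-coloring with $k$ colors, fractional or not, can exist only if the two \emph{slacks}
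\[
s^-(v)=d(v)-kg(v)\qquad\text{and}\qquad s^+(v)=kf(v)-d(v)
\]
are nonnegative at every vertex. Call $v$ \emph{rigid} if $d(v)=kq$ for an odd number $q\in\{g(v),f(v)\}$. Our main result is the following.

\begin{THM}\label{THM:main}
Suppose that $kg\le d\le kf$ and that no vertex is rigid. Then the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $G$ has a $(g,f)$-coloring with $k$ colors.
\item[\rm(ii)] $G$ has a fractional $(g,f)$-coloring of weight $k$.
\item[\rm(iii)] For all disjoint $X,Y\subseteq V$ with $f(X)+g(Y)$ odd,
\begin{equation}\label{EQ:cut}
s^+(X)+s^-(Y)+|\partial(X\cup Y)|\ge k .
\end{equation}
\end{itemize}
\end{THM}

For $g\equiv0$ and $f\equiv1$, the hypothesis says that $k\ge\Delta+1$ and (ii) says that $k\ge\chi^*$, so this case is Theorem~\ref{THM:GS}. None of the excluded degrees can be allowed when $k\ge3$.

\begin{THM}\label{THM:sharp}
For every $k\ge3$ and every odd $q\ge1$, there is a $qk$-regular graph that satisfies {\rm(ii)} but not {\rm(i)} with $g\equiv f\equiv q$.
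\end{THM}

Theorem~\ref{THM:main} gives all three conjectures and a multigraph form of the Hilton--de Werra theorem.

\begin{COR}\label{COR:f}
Let $\varepsilon(v)=1$ if $f(v)$ is odd and $\varepsilon(v)=0$ if $f(v)$ is even. Then
\[
\chi'(G,f)\le\max\left\{\Gamma(G,f),\ \max_{v\in V}\left\lceil\frac{d(v)+\varepsilon(v)}{f(v)}\right\rceil\right\}.
\]
In particular, Conjectures~\ref{CON:NNS} and~\ref{CON:AAH} hold.
\end{COR}

\begin{COR}\label{COR:Gupta}
Every graph satisfies $\xi(G)\ge\min\{\delta-1,\lfloor\Phi\rfloor\}$.
\end{COR}

\begin{COR}\label{COR:eq}
Suppose that no degree of $G$ is an odd multiple of $k$. Then $G$ has an equitable $k$-edge-coloring if and only if
\[
|\partial(U)|+\sum_{v\in U}|d(v)-kb(v)|\ge k
\]
for every $U\subseteq V$ and every choice of $b(v)\in\{\lfloor d(v)/k\rfloor,\lceil d(v)/k\rceil\}$ with $b(U)$ odd.
\end{COR}

For proper colorings, Theorem~\ref{THM:GS} leaves open which graphs with $\Gamma\le\Delta$ are elementary. We settle two cases.

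\begin{THM}\label{THM:ordinary}
A graph $G$ is elementary if one of the following holds.
\begin{itemize}
\item[\rm(a)] Some vertex $x$ is adjacent to all other vertices, and $|V|$ is even or $d(x)<\Delta$.
\item[\rm(b)] $\Gamma\le2\lfloor\Delta/3\rfloor$.
\end{itemize}
\end{THM}

Simple graphs with a vertex adjacent to all others were classified by Plantholt~\cite{Plantholt}. Part (b) is a short application of the orientation method of~\cite{Wdowinski} and is independent of our other results. For multigraphs, the best earlier range that we know is $\Gamma\le(\frac12+o(1))\Delta$, due to Chen, Ma, Su and Wang~\cite{CMSW}. Goldberg~\cite{Goldberg84} conjectured that $\Gamma\le\Delta-1$ suffices, and we do not prove this. We also stress that Theorem~\ref{THM:GS} is an input to our argument and is not reproved.

Section 2 contains notation, the easy half of Theorem~\ref{THM:main}, and a recoloring lemma. In Section 3 we turn Theorem~\ref{THM:GS} into a theorem on packing joins. The results stated above are proved in Section 4.

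\section{Preliminaries}

\subsection{Notation and known results}

For disjoint vertex sets $X$ and $Y$, let $E(X,Y)$ be the set of edges between them. In an edge-coloring, $d_\alpha(v)$ is the number of edges of color $\alpha$ at $v$. A subscript names the graph when there is more than one. We use two standard relations for vertex sets $X$ and $Y$:
\begin{align}
|\partial(X)|+|\partial(Y)|&\ge|\partial(X\cap Y)|+|\partial(X\cup Y)|,\label{EQ:sub}\\
|\partial(X)|+|\partial(Y)|&=|\partial(X-Y)|+|\partial(Y-X)|+2\,|E(X\cap Y,\,V-(X\cup Y))|.\label{EQ:posi}
\end{align}

Since $e(U)\le\Delta|U|/2$, even sets play no role in Theorem~\ref{THM:GS}, and we use it in the following form.

\begin{LEM}\label{LEM:GS}
If $\Delta\le k-1$ and $2e(U)\le k(|U|-1)$ for every odd set $U\subseteq V$, then $G$ has a proper $k$-edge-coloring.
\end{LEM}

For Theorem~\ref{THM:ordinary}(b) we also need two classical facts. By K\"onig's theorem, bipartite graphs satisfy $\chi'=\Delta$. By Hakimi's theorem~\cite{Hakimi}, if $t$ is an integer with $e(U)\le t|U|$ for all $U\subseteq V$, then $G$ has an orientation with all out-degrees at most $t$.

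\subsection{The parity obstruction}

\begin{LEM}\label{LEM:nec}
In Theorem~\ref{THM:main}, {\rm(i)} implies {\rm(ii)} and {\rm(ii)} implies {\rm(iii)}.
\end{LEM}

\begin{proof}
Giving each color class weight one proves the first implication. For the second, let $f(X)+g(Y)$ be odd and let $F$ be a $(g,f)$-factor. The number
\[
\sum_{v\in X}\bigl(f(v)-d_F(v)\bigr)+\sum_{v\in Y}\bigl(d_F(v)-g(v)\bigr)+|F\cap\partial(X\cup Y)|
\]
is nonnegative. It is odd, because $d_F(X\cup Y)\equiv|F\cap\partial(X\cup Y)|\pmod 2$. Hence it is at least $1$. Multiplying by the weight of $F$ and summing over $F$ gives~\eqref{EQ:cut}.
\end{proof}

\subsection{Balancing a coloring}

Hilton and de Werra (see~\cite{HdW}) showed that every graph has a $k$-edge-coloring in which the degrees of any two colors at a vertex differ by at most $2$. We need to reach such a coloring while keeping some parity information.

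\begin{LEM}\label{LEM:balance}
For every $k$-edge-coloring $\varphi$ of $G$, there is a $k$-edge-coloring $\psi$ with the following properties at every vertex $v$.
\begin{itemize}
\item[\rm(1)] The number of colors of odd degree at $v$ is the same under $\psi$ as under $\varphi$.
\item[\rm(2)] Under $\psi$, we have $|d_\alpha(v)-d_\beta(v)|\le2$ for all colors $\alpha,\beta$.
\end{itemize}
\end{LEM}

\begin{proof}
Among the colorings satisfying (1) at every vertex, choose $\psi$ to minimize $\sum_v\sum_\alpha d_\alpha(v)^2$. Suppose that $r=d_\alpha(u)-d_\beta(u)\ge3$ for some $u,\alpha,\beta$. We consider only the edges colored $\alpha$ or $\beta$.

At each vertex $v$, form $\min\{d_\alpha(v),d_\beta(v)\}$ disjoint \emph{mixed} pairs, each consisting of one edge of each color. If $v\ne u$, pair the remaining edges at $v$ arbitrarily, leaving at most one unpaired. At $u$, leave the remaining $r$ edges unpaired; they all have color $\alpha$. Following the pairs decomposes the edges into trails. Each trail either closes up through a pair or has two unpaired ends.

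If some trail has both unpaired ends at $u$, let $Q$ be its edge set. Otherwise let $Q$ be the union of two trails that each have one unpaired end at $u$. In both cases $Q$ contains exactly two of the edges unpaired at $u$, and it contains both edges or neither edge of every pair. Exchange $\alpha$ and $\beta$ on $Q$. All mixed pairs remain mixed.

At $u$, the degree $d_\alpha$ drops by $2$ and $d_\beta$ rises by $2$. So both parities are kept, and $|d_\alpha(u)-d_\beta(u)|$ becomes $|r-4|<r$.

Now let $v\ne u$. The new value of $|d_\alpha(v)-d_\beta(v)|$ is at most the number of edges at $v$ outside the mixed pairs, which is its old value. If $d_\alpha(v)+d_\beta(v)$ is odd, then exactly one of the two degrees is odd, both before and after the exchange. If the sum is even, then all edges at $v$ are paired, so $d_Q(v)$ is even and both parities are kept.

Thus (1) still holds. The sum $d_\alpha(v)+d_\beta(v)$ is unchanged at every vertex, so the sum of squares has decreased, a contradiction.
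\end{proof}

\section{An extension to joins}

\subsection{Definitions and basic properties}

Let $H$ be a graph, let $z\in V(H)$, and let $T\subseteq V(H)-\{z\}$. Let $T^*$ be whichever of $T$ and $T\cup\{z\}$ has even size. A set $U\subseteq V(H)$ is \emph{$T$-odd} if $|U\cap T^*|$ is odd. The complement of a $T$-odd set is $T$-odd. A \emph{join} is a set $J\subseteq E(H)$ such that, for every $v\ne z$, the degree $d_J(v)$ is odd exactly when $v\in T$.

\begin{DEF}\label{DEF:graft}
The triple $(H,T,z)$ is a \emph{$k$-graft} if the following conditions hold.
\begin{itemize}
\item[\rm(G1)] We have $d(v)\equiv k\pmod2$ for $v\in T$, and $d(v)$ is even for $v\notin T\cup\{z\}$.
\item[\rm(G2)] We have $|\partial(U)|\ge k$ for every $T$-odd set $U$.
\item[\rm(G3)] Every vertex of $T$ is adjacent to $z$.
\end{itemize}
\end{DEF}

By complementation, it suffices to check (G2) for sets avoiding $z$. Summing degrees over the side that avoids $z$ and using (G1), we get
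\begin{equation}\label{EQ:par}
|\partial(U)|\equiv k\pmod 2\quad\text{for every $T$-odd set $U$.}
\end{equation}
A $T$-odd set $U$ is \emph{tight} if $|\partial(U)|=k$.

\begin{LEM}\label{LEM:uncross}
Let $u$ and $v$ be adjacent vertices of a $k$-graft. If $X$ and $Y$ are tight sets that contain $u$ and avoid $v$, then $X\cup Y$ is tight.
\end{LEM}

\begin{proof}
Suppose that $X\cap Y$ is not $T$-odd. Then $X-Y$ and $Y-X$ are $T$-odd. An edge between $u$ and $v$ joins $X\cap Y$ to the complement of $X\cup Y$, so~\eqref{EQ:posi} gives $2k\ge2k+2$, which is false. Hence $X\cap Y$ is $T$-odd, and so is $X\cup Y$. By~\eqref{EQ:sub} and (G2), both are tight.
\end{proof}

To \emph{split off} two edges $vu$ and $vw$ is to delete them and, if $u\ne w$, to add a new edge $uw$. This operation and the uncrossing argument that controls it go back to Lov\'asz~\cite{Lovasz} and Mader~\cite{Mader}. The point of the next lemma is that (G3) can be preserved.

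\begin{LEM}\label{LEM:split}
Let $(H,T,z)$ be a $k$-graft and let $v\ne z$. Suppose that either $v\in T$ and $d(v)>k$, or $v\notin T$ and $d(v)>0$. Then two edges at $v$ can be split off so that the result is a $k$-graft.
\end{LEM}

\begin{proof}
By (G1), we have $d(v)\ge k+2$ if $v\in T$, and $d(v)\ge2$ otherwise. If $v\in T$, reserve one edge between $v$ and $z$. Choose an unreserved edge $e_1=vu$. Let $W$ be the union of all tight sets that contain $u$ and avoid $v$. By Lemma~\ref{LEM:uncross}, $W$ is empty or tight.

We claim that there is an unreserved edge $e_2=vw$ with $e_2\ne e_1$ and $w\notin W$. If $W$ is empty, this follows from the bounds on $d(v)$. So let $W$ be tight; then $e_1\in E(\{v\},W)$. If $v\in T$, then $|E(\{v\},W)|\le k$, so at least two edges at $v$ do not end in $W$, and one of them is unreserved. If $v\notin T$, then $W\cup\{v\}$ is $T$-odd, and
\[
k\le|\partial(W\cup\{v\})|=k+d(v)-2|E(\{v\},W)|.
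\]
So at least half of the edges at $v$ do not end in $W$. This proves the claim.

Split off $e_1$ and $e_2$. Each degree changes by $0$ or $2$, so (G1) holds. Only unreserved edges at $v$ were deleted, so (G3) holds. For (G2), let $U$ be $T$-odd; by complementation we may assume that $v\notin U$. The size of $\partial(U)$ changes only if $u,w\in U$, and then it drops by $2$. In that case $U$ was not tight, because $w\notin W$. By~\eqref{EQ:par}, its boundary had at least $k+2$ edges.
\end{proof}

\subsection{The packing theorem}

\begin{THM}\label{THM:join}
If $(H,T,z)$ is a $k$-graft, then $H$ has a $k$-edge-coloring in which every color class is a join.
\end{THM}

\begin{proof}
We use induction on $|E(H)|$. Suppose that Lemma~\ref{LEM:split} applies at some vertex. Split off the two edges it provides and color the resulting $k$-graft by induction. Give the two split edges the color of the edge that replaced them, or any common color if no edge was added. No color changes its parity at any vertex, so every color class is a join of $H$.

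Otherwise, every vertex outside $T\cup\{z\}$ is isolated, and by (G2) every vertex of $T$ has degree exactly $k$. By (G3), the graph $H[T]$ has maximum degree at most $k-1$. For every odd set $U\subseteq T$, condition (G2) gives
\[
2e(U)=k|U|-|\partial_H(U)|\le k(|U|-1).
\]
By Lemma~\ref{LEM:GS}, $H[T]$ has a proper $k$-edge-coloring. Each $v\in T$ misses exactly as many colors as it has edges to $z$. Assign the missing colors bijectively to these edges. Then every color has degree one at every vertex of $T$, so every color class is a join.
\end{proof}

\section{Proofs of Theorems~\ref{THM:main}, \ref{THM:sharp} and~\ref{THM:ordinary}}

\subsection{Proof of Theorem~\ref{THM:main}}

By Lemma~\ref{LEM:nec}, it remains to show that (iii) implies (i).

Call a vertex $v$ \emph{narrow} if $f(v)=g(v)+1$ and both slacks at $v$ are positive. These two slacks then sum to $k$. For each vertex we choose a bound $a(v)\in\{g(v),f(v)\}$ and put $s(v)=|d(v)-ka(v)|$. If $v$ is narrow, $a(v)$ is the even bound. Otherwise $a(v)$ is a bound with the smaller slack. Since $s^-(v)+s^+(v)=k(f(v)-g(v))$, we have the following.
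\begin{equation}\label{EQ:other}
\text{If $v$ is not narrow and $g(v)\ne f(v)$, the slack of the other bound is at least $k$.}
\end{equation}

\medskip
\noindent\textbf{Step 1: the graft.}
Form $H$ from $G$ by adding a vertex $z$ and the following edges.
\begin{itemize}
\item If $v$ is not narrow, join $v$ to $z$ by $s(v)$ edges.
\item If $v$ is narrow, add a vertex $v'$, joined to $v$ by $s(v)$ edges and to $z$ by $k-s(v)$ edges.
\end{itemize}
Let $T$ consist of all vertices $v'$ and all $v\in V$ with $a(v)$ odd. We show that $(H,T,z)$ is a $k$-graft.

Condition (G1) holds because $d_H(v')=k$ and $d_H(v)=d(v)+s(v)\equiv ka(v)\pmod2$. For (G3), each $v'$ is adjacent to $z$ because $k-s(v)\ge1$. A vertex $v$ with $a(v)$ odd is not narrow, and $s(v)\ge1$ because $v$ is not rigid. So it too is adjacent to $z$.

For (G2), let $W$ be a $T$-odd set avoiding $z$. If $v'\in W$ and $v\notin W$ for some narrow $v$, then all $k$ edges at $v'$ lie in $\partial_H(W)$. Assume that this does not happen, and put $U=W\cap V$. For $v\in U$, let $b(v)$ be the odd bound if $v$ is narrow and $v'\in W$, and let $b(v)=a(v)$ otherwise. Then $b(U)\equiv|W\cap T|\equiv1\pmod2$, and
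\[
|\partial_H(W)|=|\partial_G(U)|+\sum_{v\in U}|d(v)-kb(v)|.
\]
The right side is at least $k$, by~\eqref{EQ:cut} with $X=\{v\in U:b(v)=f(v)\}$ and $Y=U-X$.

\medskip
\noindent\textbf{Step 2: counting parities.}
Color $H$ by Theorem~\ref{THM:join}, and restrict the coloring to $G$. For $v\in V$ and an integer $q$, let $n(v,q)$ be the number of colors $\alpha$ with $d_\alpha(v)\not\equiv q\pmod2$ in $G$. We claim that every $v\in V$ satisfies
\begin{equation}\label{EQ:count}
n(v,g(v))\le s^-(v)\qquad\text{and}\qquad n(v,f(v))\le s^+(v).
\end{equation}

In $H$, every color has degree congruent to $a(v)$ modulo $2$ at $v$. Exactly $s(v)$ edges of $H$ at $v$ are not in $G$, so $n(v,a(v))\le s(v)$. If $v$ is not narrow, the remaining inequality follows from~\eqref{EQ:other}, since $n(v,q)\le k$.

Suppose that $v$ is narrow. The vertex $v'$ has degree $k$ and sees each color an odd number of times, so it sees each color exactly once. Hence the $s(v)$ edges between $v$ and $v'$ have distinct colors, and $n(v,a(v))=s(v)$. The other bound has the opposite parity. Its count is therefore $k-s(v)$, which equals its slack. This proves~\eqref{EQ:count}.

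\medskip
\noindent\textbf{Step 3: balancing.}
Apply Lemma~\ref{LEM:balance} to the coloring of $G$. By property (1), the numbers $n(v,q)$ do not change, so~\eqref{EQ:count} still holds.

Suppose that some color has degree at most $g(v)-1$ at $v$. By property (2), every color has degree at most $g(v)+1$ at $v$, and at most $n(v,g(v))$ colors attain this value. Hence
\[
d(v)\le kg(v)+n(v,g(v))-1<kg(v)+s^-(v)=d(v),
\]
a contradiction. Similarly, if some color has degree at least $f(v)+1$ at $v$, then every color has degree at least $f(v)-1$ there, and
\[
d(v)\ge kf(v)-n(v,f(v))+1>kf(v)-s^+(v)=d(v),
\]
again a contradiction. So every color class is a $(g,f)$-factor. \qed

\subsection{Proofs of Corollaries~\ref{COR:f}, \ref{COR:Gupta} and~\ref{COR:eq}}

\begin{proof}[Proof of Corollary~\ref{COR:f}]
We may assume that $E\ne\emptyset$. Let $k$ be the stated bound and let $g\equiv0$. Then $d\le kf$, with strict inequality wherever $f$ is odd, so no vertex is rigid.

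Let $X$ and $Y$ be disjoint, with $f(X)$ odd. Every edge of $\partial(X)$ either lies in $\partial(X\cup Y)$ or has an end in $Y$, and $s^-(v)=d(v)$ for $v\in Y$. So the left side of~\eqref{EQ:cut} is at least
\[
s^+(X)+|\partial(X)|=kf(X)-2e(X).
\]
This is at least $k$, because $e(X)\le k(f(X)-1)/2$. The last inequality follows from $k\ge\Gamma(G,f)$ when $|X|\ge2$ and is trivial when $|X|=1$. Now apply Theorem~\ref{THM:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:Gupta}]
Let $k=\min\{\delta-1,\lfloor\Phi\rfloor\}$; we may assume that $k\ge1$. Put $g\equiv1$ and $f(v)=d(v)+1$. Then $s^-(v)\ge1$ and $s^+(v)\ge k$ for every $v$. So no vertex is rigid, and~\eqref{EQ:cut} holds whenever $X\ne\emptyset$.

If $X=\emptyset$, then $|Y|$ is odd and the left side of~\eqref{EQ:cut} equals
\[
2\bigl(e(Y)+|\partial(Y)|\bigr)-k|Y|.
\]
This is at least $k$: use $k\le\Phi$ when $|Y|\ge3$, and $k\le\delta$ when $|Y|=1$. Theorem~\ref{THM:main} now partitions $E$ into $k$ edge covers.
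\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:eq}]
Take $g=\lfloor d/k\rfloor$ and $f=\lceil d/k\rceil$. A vertex is rigid exactly when its degree is an odd multiple of $k$, and the stated condition is (iii).
\end{proof}

Corollary~\ref{COR:eq} contains the Hilton--de Werra theorem. Indeed, let $G$ be simple and suppose that $k$ divides no degree. If $b(U)$ is odd, then some $v\in U$ has $b(v)\ge1$, and this vertex contributes at least $k-d(v)$ to the sum. The other vertices of $U$ contribute at least $|U|-1$, and $|\partial(U)|\ge d(v)-(|U|-1)$. The total is at least $k$.

\subsection{Proof of Theorem~\ref{THM:sharp}}

Let $P$ be the Petersen graph and let $M$ be a perfect matching of $P$. Recall that $P$ has six perfect matchings and that each edge lies in exactly two of them. Each perfect matching other than $M$ contains exactly four of the ten edges outside $M$.

Let $P_k$ be the well-known $k$-regular graph obtained from $P$ by replacing every edge of $M$ with $k-2$ parallel edges. To form $G$, add two vertices $x_v$ and $y_v$ for each $v\in V(P_k)$. Join each of them to $v$ by $(q-1)k/2$ edges, and join them to each other by $(q+1)k/2$ edges. Then $G$ is $qk$-regular.

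Give each perfect matching of $P$ weight $1/2$, and give $M$ additional weight $k-3$. The total weight is $k$. Extend each of these matchings to a $(q,q)$-factor of $G$ by taking a $1/k$ fraction of every added class of parallel edges. Every class of parallel edges of $G$ is then covered with total weight equal to its size. Averaging over the permutations within these classes gives a fractional $(q,q)$-coloring of weight $k$.

Suppose that $G$ has a $(q,q)$-coloring with $k$ colors. In any color, $x_v$ and $y_v$ have the same degree, so they send equally many edges of that color to $v$. Since $q$ is odd, every color has odd degree at $v$ in $P_k$. As $P_k$ is $k$-regular, every color class meets $P_k$ in a perfect matching. Each of these matchings uses zero or four of the ten edges outside $M$, and together they use each of the ten edges once. This is impossible. \qed

\subsection{Proof of Theorem~\ref{THM:ordinary}}

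We may assume that $E\ne\emptyset$.

\medskip
\noindent\textbf{(a)} Let $k=\max\{\Delta,\Gamma\}$. Form $H$ by adding a vertex $y$ joined to each $v\in V$ by $k-d(v)$ edges. Let $T=V-\{x\}$ if $|V|$ is even, and let $T=(V-\{x\})\cup\{y\}$ if $|V|$ is odd. In both cases $|T|$ is odd.

We check that $(H,T,x)$ is a $k$-graft. Every vertex of $V$ has degree $k$ in $H$, and $d_H(y)\equiv k|V|\pmod2$, so (G1) holds. Condition (G3) holds because $x$ is adjacent to the rest of $V$, and also to $y$ when $|V|$ is odd. A $T$-odd set or its complement avoids $y$, and that set $U$ is an odd subset of $V$. Then $|\partial_H(U)|=k|U|-2e(U)\ge k$, which gives (G2).

Color $H$ by Theorem~\ref{THM:join}. Every color has odd degree at each vertex of $T$. It also has odd degree at $x$, because $|T|$ is odd and a graph has an even number of vertices of odd degree. Each vertex of $V$ has degree $k$ in $H$, so it sees each color exactly once. The restriction to $G$ is therefore a proper $k$-edge-coloring.

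\medskip
\noindent\textbf{(b)} Let $t=\lfloor\Delta/3\rfloor$. We show that $\chi'=\Delta$. Since $\Gamma\le\Delta$, we have $\chi^*=\Delta$. In an optimal fractional coloring, every matching of positive weight covers all vertices of degree $\Delta$. Deleting such a matching lowers $\Delta$ by one and does not increase $\Gamma$. After at most two such deletions, we may assume that $\Delta=3t$ and $\Gamma\le2t$.

Then $e(U)\le t|U|$ for every $U\subseteq V$, so $G$ has an orientation with all out-degrees at most $t$. Choose one that minimizes $\sum_v\max\{d^-(v)-2t,0\}$, where $d^-$ is the in-degree.

Suppose that $d^-(v)>2t$ for some $v$. Then $v$ has out-degree less than $t$. Let $W$ be the set of vertices that have a directed path to $v$, including $v$. No edge enters $W$, so the in-degrees in $W$ sum to $e(W)\le t|W|$. Hence some $u\in W$ has $d^-(u)<t$. Reversing a directed path from $u$ to $v$ keeps all out-degrees at most $t$ and lowers the minimized sum, a contradiction. So all in-degrees are at most $2t$.

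Split each vertex into three, one receiving its outgoing edges and two receiving at most $t$ incoming edges each. The result is a bipartite graph of maximum degree at most $t$. By K\"onig's theorem, $E$ can be partitioned into $t$ subgraphs, each with out-degrees at most $1$ and maximum degree at most $3$. Every component of such a subgraph has at most one cycle. It can be properly colored with three colors by coloring the cycle first, if there is one, and then proceeding outward along the trees. Thus $\chi'\le3t$. \qed

\end{document}
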